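\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{mathpazo}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\h}{\hbar}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\mmu}{\boldsymbol{\mu}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\Breg}{B^{\mathrm{reg}}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\large \bfseries From polynomiality to topological recursion for arbitrary solutions of the cut-and-join recursion}

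\bigskip

Double Hurwitz numbers satisfy the cut-and-join recursion. Do and Karev used it to show that a polynomial structure for these numbers implies the topological recursion on a certain rational curve. That structure has since been established, and the topological recursion has been proved for many other families of weighted Hurwitz numbers. In each case, the spectral curve is known before the proof begins.

\medskip

In this paper, we prove the implication for every solution of the cut-and-join recursion, with arbitrary initial conditions and with no spectral curve given. If a solution has a polynomial structure of ELSV type at two values of the time parameter, then its generating functions extend to a compact Riemann surface. They satisfy the topological recursion at either time, provided that the curve is regular at that time. Neither convergence nor integrability is assumed, curves of every genus occur, and one time does not suffice. We also classify the solutions that have a polynomial structure at infinitely many times.

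\bigskip
\hrule

\tableofcontents
\setlength{\parskip}{4pt}

\section{Introduction}

\subsection{Cut-and-join systems and polynomiality}

The proof by Eynard, Mulase and Safnuk~\cite{EMS} that single Hurwitz numbers satisfy the topological recursion has two ingredients: the cut-and-join recursion of Goulden and Jackson~\cite{GJ} and the polynomial structure supplied by the ELSV formula~\cite{ELSV}. Do and Karev~\cite{DK} extended this argument to double Hurwitz numbers, where a preimage of $0$ with ramification index $k \leq d$ has weight $q_k$ and a simple branch point has weight $s$. Their main theorem says that a polynomial structure implies the topological recursion on the curve
\begin{equation} \label{eq:DK}
x = z \exp(-sP(z)), \qquad y = P(z), \qquad \text{where } P(z) = q_1 z + \cdots + q_d z^d.
\end{equation}
Borot, Do, Karev, Lewa\'nski and Moskovsky later proved the polynomial structure~\cite{BDKLM}.

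Double Hurwitz numbers form just one family of solutions to the cut-and-join recursion. Changing the base curve, or adding further branch points with any weights, changes only the initial conditions. We allow all initial conditions. Throughout, $S$ denotes $\{1, \ldots, n\}$, and a bold letter with a set as subscript denotes the corresponding list of variables.

\begin{definition}
A \emph{cut-and-join system} is a collection of polynomials $H_{g,n}(\mu_1, \ldots, \mu_n) \in \CC[s]$, for $g \geq 0$ and $n \geq 1$, that is symmetric in the positive integers $\mu_1, \ldots, \mu_n$ and satisfies
\begin{align}
\frac{\partial}{\partial s} H_{g,n}(\mmu_S) ={}& \sum_{i<j} (\mu_i + \mu_j) \, H_{g,n-1}(\mu_i + \mu_j, \mmu_{S \setminus \{i,j\}}) \label{eq:cutjoin} \\
&+ \frac12 \sum_{i=1}^n \sum_{\alpha + \beta = \mu_i} \alpha\beta \bigg[ H_{g-1,n+1}(\alpha, \beta, \mmu_{S \setminus \{i\}}) + \!\!\! \sum_{\substack{g_1 + g_2 = g \\ I \sqcup J = S \setminus \{i\}}} \!\!\! H_{g_1,|I|+1}(\alpha, \mmu_I) \, H_{g_2,|J|+1}(\beta, \mmu_J) \bigg]. \nonumber
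\end{align}
We refer to a complex value of $s$ as a \emph{time}.
\end{definition}

The values at one time may be prescribed freely and they determine the system, by induction on $\sum \mu_i$ and then on $2g-2+n$. We call $(g,n)$ \emph{stable} if $2g-2+n>0$.

\begin{definition} \label{def:poly}
A cut-and-join system has a \emph{polynomial structure} of rank $d \geq 0$ at a given time if there are sequences $A^1_\mu, \ldots, A^d_\mu$, linearly independent over $\CC[\mu]$, such that at this time
\begin{align}
H_{0,2}(\mu_1, \mu_2) &= \frac{1}{\mu_1 + \mu_2} \sum_{i=1}^d A^i_{\mu_1} A^i_{\mu_2}, \label{eq:poly02} \\
H_{g,n}(\mu_1, \ldots, \mu_n) &= \sum_{i_1, \ldots, i_n = 1}^d C_{g,n}^{i_1, \ldots, i_n}(\mu_1, \ldots, \mu_n) \prod_{k=1}^n A^{i_k}_{\mu_k} \qquad \text{for stable } (g,n), \label{eq:poly}
\end{align}
where the $C_{g,n}^{i_1, \ldots, i_n}$ are polynomials and those with $(g,n) = (0,3)$ are constant.
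\end{definition}

This is the shape of the ELSV formula, with its usual convention for $(g,n) = (0,2)$. There, one has $d=1$ and $A_\mu = (s\mu)^\mu / \mu!$. Definition~\ref{def:poly} does not prescribe the sequences or restrict their growth, and it bounds no degree beyond the case $(0,3)$.

\subsection{The main theorem}

The following objects will appear in our conclusion.

\begin{definition}
A \emph{pencil of spectral curves} consists of
\begin{itemize}
\item a compact connected Riemann surface $\Sigma$ with a local coordinate $z$ centred at a point $o$;
\item meromorphic differentials $\dd u$ and $\dd y$ without common zeroes, such that $\dd u = \dd z / z$ near $o$ and $\dd y$ is holomorphic at $o$; and
\item a symmetric meromorphic bidifferential $B$ with a double pole of biresidue $1$ on the diagonal, whose other poles lie along $\{p\} \times \Sigma$ and $\Sigma \times \{p\}$ for $p$ in a set $\Delta \subseteq \Pi$.
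\end{itemize}
Here, $\Pi$ is the set of poles of $\dd u$ or $\dd y$ other than $o$. If $\Delta$ is empty, then $B$ is called a \emph{Bergman kernel}. We take $y(o) = 0$ and put
\[
x_s = z \exp(-sy), \qquad \dd u_s = \frac{\dd x_s}{x_s} = \dd u - s \, \dd y.
\]
The time $s$ is \emph{regular} if no zero of $\dd u_s$ lies in $\Pi$.
\end{definition}

All but finitely many times are regular. At a regular time, $\dd y$ is holomorphic and non-zero at each zero of $\dd u_s$, which is the standard requirement for the topological recursion~\cite{EO}. We use the version of Bouchard and Eynard~\cite{BE}, so that these zeroes need not be simple.

Set $\omega_{0,1} = y \, \dd u_s$ and $\omega_{0,2} = B$. Near a zero $a$ of $\dd u_s$ of order $r-1$, let $w = w_1, w_2, \ldots, w_r$ be the points at which $u_s$ takes the same value. For $I \subseteq \{1, \ldots, r\}$, put
\[
E_g(\ww_I; \zz_J) = \sum \prod_{k=1}^{\ell} \omega_{g_k, |I_k| + |J_k|}(\ww_{I_k}, \zz_{J_k}).
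\]
The sum is over set partitions $\{I_1, \ldots, I_\ell\}$ of $I$, decompositions $J = J_1 \sqcup \cdots \sqcup J_\ell$, and genera satisfying $\sum (g_k + |I_k| - 1) = g$. Let $E_g^\circ$ be the sum of the terms with no factor $\omega_{0,1}$. For stable $(g,n)$ and $J = \{2, \ldots, n\}$, the recursion reads
\begin{equation} \label{eq:TR}
\begin{split}
\omega_{g,n}(z_1, \zz_J) &= \sum_a \Res_{w=a} \Big( \int_a^w B(z_1, \cdot\,) \Big) R_{g,n}(w; \zz_J), \\
R_{g,n}(w; \zz_J) &= - \sum_{\varnothing \neq I \subseteq \{2, \ldots, r\}} \frac{E_g^\circ(w, \ww_I; \zz_J)}{\prod_{i \in I} \big( (y(w_i) - y(w)) \, \dd u_s(w) \big)}.
\end{split}
\end{equation}
A cut-and-join system is \emph{governed by the topological recursion} at time $s$ if, for all $(g,n)$, the expansion of $\omega_{g,n}$ at $o$ in the coordinates $x_i = x_s(z_i)$ is
\begin{equation} \label{eq:Omega}
\Omega_{g,n}(s) = \sum_{\mu_1, \ldots, \mu_n = 1}^\infty H_{g,n}(\mu_1, \ldots, \mu_n) \prod_{i=1}^n \dd (x_i^{\mu_i}) + \delta_{g,0} \delta_{n,2} \frac{\dd x_1 \, \dd x_2}{(x_1 - x_2)^2}.
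\end{equation}

\begin{theorem} \label{thm:main}
Suppose that a cut-and-join system has a polynomial structure at two distinct times. Then there is a pencil of spectral curves such that the system is governed by the topological recursion at every regular time at which it has a polynomial structure. The rank at such a time $s$ is the number of zeroes of $\dd u_s$, counted with multiplicity.
\end{theorem}

Our second theorem describes which pencils arise. For a meromorphic function $f$ on $\Sigma$, define
\[
\rho(f) = \sum_{p \in \Delta} \Res_{w=p} f(w) \, B(\,\cdot\,, w), \qquad \text{and let} \qquad \Breg_s(w) = \lim_{w' \to w} \bigg[ B(w,w') - \frac{\dd x_s(w) \, \dd x_s(w')}{(x_s(w) - x_s(w'))^2} \bigg].
\]
Call a pencil \emph{balanced} if, for all but finitely many $s$,
\begin{equation} \label{eq:balanced}
\rho \bigg( \frac{B(\,\cdot\,, z_1)}{\dd u_s} \bigg) = 0, \qquad \rho \bigg( \frac{B(\,\cdot\,, z_1) \, B(\,\cdot\,, z_2)}{\dd u_s^2} \bigg) = 0, \qquad \rho \bigg( \frac{\Breg_s}{\dd u_s^2} \bigg) = 0.
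\end{equation}
These conditions are empty for a Bergman kernel.

\begin{theorem} \label{thm:class}
\leavevmode
\begin{itemize}
\item[(a)] Every balanced pencil gives a cut-and-join system that, at all but finitely many times, is governed by the topological recursion and has a polynomial structure.
\item[(b)] Every cut-and-join system with a polynomial structure at infinitely many times arises in this way.
\item[(c)] So does every system in Theorem~\ref{thm:main} for which $B$ is a Bergman kernel.
\end{itemize}
\end{theorem}

\subsection{Relation to earlier work}

Theorem~\ref{thm:main} contains the theorem of Do and Karev. At time $0$, the double Hurwitz numbers vanish for $(g,n) \neq (0,1)$, so they have a polynomial structure of rank $0$. At a time $s \neq 0$, the hypothesis in~\cite{DK} is equation~\eqref{eq:poly}, for the sequences generated by $z^i / q(z)$ with $1 \leq i \leq d$ and $q(z) = 1 - szP'(z)$. The independence of these sequences and the constancy of $C_{0,3}$ appear there too. Their formula in the case $(0,2)$ shows that the generating function of $(\mu_1 + \mu_2) H_{0,2}(\mu_1, \mu_2)$ is
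\[
\frac{s z_1 z_2}{q(z_1) \, q(z_2)} \cdot \frac{P'(z_1) \, q(z_2) - q(z_1) \, P'(z_2)}{z_1 - z_2}.
\]
The second factor is the B\'ezoutian of two coprime polynomials and is thus non-degenerate, which gives equation~\eqref{eq:poly02} after a change of basis. The pencil is~\eqref{eq:DK} and every time is regular.

The topological recursion for double Hurwitz numbers has been extended to polynomial weights~\cite{ACEH}, to large families of hypergeometric KP tau functions~\cite{BDKS2, ABDKS2, ABDKS3} and to leaky Hurwitz numbers~\cite{HK}. These results begin with an explicit tau function and its rational spectral curve. The theory of symplectic duality~\cite{BDKS3, ABDKS2} begins with differentials on a given curve and transports the topological recursion along flows that include~\eqref{eq:cutjoin}. For Bergman kernels, Theorem~\ref{thm:class}(a) is essentially an instance of that theory, combined with Eynard's description of the correlation differentials~\cite{Eyn}.

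The new content lies in the opposite direction, where the curve has to be produced from the numbers. To construct it, we adapt an idea from the theory of commuting differential operators~\cite{BC, Mul}, which recovers a curve from the stabiliser of a space of Laurent series. Once the curve is available, we obtain loop equations by the method of Bychkov, Dunin-Barkowski, Kazarian and Shadrin~\cite{BDKS1, BDKS2, BDKS3}.

\subsection{Consequences and limitations}

By Theorem~\ref{thm:class}(a), curves of every genus occur. A Bergman kernel on a curve of positive genus never yields a KP tau function~\cite{ABDKS1}, so Theorem~\ref{thm:main} reaches beyond the integrable setting. The genus of $\Sigma$ is at most half the rank at a regular time, since $\dd u_s$ has at least two poles. When the zeroes of $\dd u_s$ are simple, the results of~\cite{Eyn, DOSS} turn the topological recursion into an expression by intersection numbers on moduli spaces of curves. In that case, having the shape of an ELSV formula at two times forces an actual formula of this kind.

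The pencil is determined by $H_{0,1}$ and $H_{0,2}$, as we note in Section~\ref{subsec:normalised}. This gives two examples showing that the hypotheses cannot simply be dropped.
\begin{itemize}
\item One time is not enough. Take the single Hurwitz numbers at $s=1$, add $\mu^\mu / \mu!$ to $H_{1,1}(\mu)$, and use the result as an initial condition. The polynomial structure at $s=1$ survives, but the topological recursion does not.
\item Equation~\eqref{eq:poly} alone is not enough, even at all non-zero times. If $H$ denotes the single Hurwitz numbers, then $\sum_k \binom{\mu_1 + \cdots + \mu_n}{k} H_{g-k,n}(\mmu_S)$ is another cut-and-join system. It satisfies~\eqref{eq:poly} with $A_\mu = s^\mu \mu^{\mu-1} / \mu!$ and differs from $H$ in the case $(1,1)$, but not in the cases $(0,1)$ and $(0,2)$.
\end{itemize}
We make no claim that~\eqref{eq:TR} holds at the finitely many irregular times. In the setting of Theorem~\ref{thm:class}, the numbers at those times are limits of those given by the recursion, since they are polynomial in $s$.

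The paper is organised as follows.
\begin{itemize}
\item In Section~\ref{sec:combinatorics}, we encode $H_{0,2}$ as a space of Laurent series and show that polynomiality at two times makes this space almost closed under multiplication.
\item In Section~\ref{sec:curve}, we construct the pencil and show that the stable differentials are determined by their principal parts.
\item In Section~\ref{sec:proof}, we derive the loop equations and prove both theorems.
\end{itemize}

\section{Combinatorics of cut-and-join systems} \label{sec:combinatorics}

\subsection{Generating functions}

Fix a cut-and-join system and let $\TT$ be the set of times at which it has a polynomial structure. All series in this section are formal. Define
\[
F_{g,n} = \sum_{\mu_1, \ldots, \mu_n = 1}^\infty H_{g,n}(\mu_1, \ldots, \mu_n) \prod_{i=1}^n x_i^{\mu_i}, \qquad y(z) = \sum_{\mu=1}^\infty \mu \, H_{0,1}(\mu) \big|_{s=0} \, z^\mu.
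\]
Put $x_s = z \exp(-sy(z))$, $u_s = \log x_s$ and $D_s = \dd / \dd u_s$. After substituting $x_i = x_s(z_i)$, we regard $F_{g,n}(s)$ and the differentials $\Omega_{g,n}(s)$ of equation~\eqref{eq:Omega} as series in $z_1, \ldots, z_n$. The symbol $\partial_s$ denotes the derivative with these variables held fixed. The next calculation is that of~\cite[Section~2]{DK}, for general initial conditions.

\begin{proposition} \label{prop:flow}
We have $\Omega_{0,1}(s) = y \, \dd u_s$, and $B = \Omega_{0,2}(s)$ is independent of $s$. For stable $(g,n)$,
\begin{equation} \label{eq:flow}
\partial_s \Omega_{g,n} = \frac12 \sum_{i=1}^n \dd_i \Bigg( \frac{1}{\dd u_s(z_i)^2} \bigg[ \Omega_{g-1,n+1}(z_i, z_i, \zz_{S \setminus \{i\}}) + \!\!\! \sum_{\substack{g_1 + g_2 = g \\ I \sqcup J = S \setminus \{i\}}}^{\circ} \!\!\! \Omega_{g_1,|I|+1}(z_i, \zz_I) \, \Omega_{g_2,|J|+1}(z_i, \zz_J) \bigg] \Bigg),
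\end{equation}
where factors $\Omega_{0,1}$ are forbidden in the inner sum and $\Omega_{0,2}(z_i, z_i)$ stands for $\Breg_s(z_i)$.
\end{proposition}

\begin{proof}
Write $D_i = x_i \frac{\partial}{\partial x_i}$ and $y_i = y(z_i)$. The operator $\partial_s$ is the derivative at fixed $x_1, \ldots, x_n$, minus $\sum y_i D_i$. Both $D_1 F_{0,1}$ and $y_1$ solve $\frac{\partial Y}{\partial s} = Y D_1 Y$ at fixed $x_1$, with the same initial value, so they are equal. It follows that passing to $\partial_s$ removes exactly the terms of~\eqref{eq:cutjoin} that have a factor $H_{0,1}$ in the quadratic sum, for $(g,n) \neq (0,1)$.

The first sum in~\eqref{eq:cutjoin} has generating function $\sum_{i \neq j} \frac{x_j}{x_i - x_j} D_i F_{g,n-1}(\mathbf{x}_{S \setminus \{j\}})$. In particular,
\[
\partial_s F_{0,2} = \frac{x_2 y_1 - x_1 y_2}{x_1 - x_2} = -y_2 - \partial_s \log \Big( 1 - \frac{x_2}{x_1} \Big),
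\]
and applying $\dd_1 \dd_2$ gives $\partial_s \Omega_{0,2} = 0$. In the stable case, we absorb the first sum into the quadratic one by adding $\frac{x_j}{x_i - x_j}$ to each factor $D_i F_{0,2}(x_i, x_j)$. This is exact, apart from an additive constant when $(g,n) = (0,3)$. Applying $\dd_1 \cdots \dd_n$ gives~\eqref{eq:flow}.
\end{proof}

\subsection{A space of Laurent series}

At any time $s$, the differentials of the series
\[
\phi_k = x_s^{-k} - k \sum_{\nu=1}^\infty H_{0,2}(k, \nu) \, x_s^\nu \qquad (k \geq 1)
\]
are the Taylor coefficients of $B$ in its second argument: we have $B(z,w) = - \sum_k \dd \phi_k(z) \, x_s(w)^{k-1} \, \dd x_s(w)$. Hence, the span $L \subset \CC(\!(z)\!)$ of $1, \phi_1, \phi_2, \ldots$ is independent of $s$. It is complementary to $z\CC[[z]]$. For $A \in z\CC[[z]]$ and $\phi \in L$, write $\langle A, \phi \rangle = \Res \phi \, \dd A$, with the residue taken at $z=0$. Thus, $\langle A, \phi_k \rangle$ is $k$ times the coefficient of $x_s^k$ in $A$.

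\begin{lemma} \label{lem:L}
A series $f$ lies in $L$ if and only if $\Res f \, \dd \phi = 0$ for all $\phi \in L$. Furthermore, for $\phi, \psi, \chi \in L$ and all times $s$ and $t$,
\begin{align}
\Res \frac{\dd \phi \, \dd \psi}{\dd u_s} &= \big\langle (D_1 + D_2) F_{0,2}(s), \, \phi \otimes \psi \big\rangle, \label{eq:quadratic} \\
(t-s) \Res \frac{\dd \phi \, \dd \psi \, \dd \chi}{\dd u_s \, \dd u_t} &= \big\langle F_{0,3}(s) - F_{0,3}(t), \, \phi \otimes \psi \otimes \chi \big\rangle. \label{eq:cubic}
\end{align}
\end{lemma}

\begin{proof}
We use $D_s \phi_k = -k \big( x_s^{-k} + \sum_\nu \nu H_{0,2}(k, \nu) \, x_s^\nu \big)$. The symmetry of $H_{0,2}$ gives $\Res \phi_k \, \dd \phi_l = 0$. No non-zero element of $z\CC[[z]]$ is orthogonal to $L$, so the first statement follows. The constant term of $D_s \phi_k \, D_s \phi_l$ as a series in $x_s$ is $kl(k+l) H_{0,2}(k,l)$, which is~\eqref{eq:quadratic}. The constant term of $D_s \phi_k \, D_s \phi_l \, D_s \phi_m$ is
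\[
-klm \sum_{\text{cyclic}} \bigg[ (k+l) \, H_{0,2}(k+l, m) + \sum_{\alpha + \beta = k} \alpha\beta \, H_{0,2}(\alpha, l) \, H_{0,2}(\beta, m) \bigg].
\]
The cyclic sum is the right side of~\eqref{eq:cutjoin} for $H_{0,3}(k,l,m)$, without the terms containing $H_{0,1}$. Therefore, $\partial_s \langle F_{0,3}, \phi \otimes \psi \otimes \chi \rangle = - \Res \dd \phi \, \dd \psi \, \dd \chi / \dd u_s^2$. Since $\dd u_s$ is linear in $s$, integration gives~\eqref{eq:cubic}.
\end{proof}

For $s \in \TT$, identify the sequences of Definition~\ref{def:poly} with the series $A^i = \sum_\mu A^i_\mu x_s^\mu$. Let $W_s$ be their span and put $V_s = \CC[D_s] W_s$. Then $F_{g,n}(s) \in V_s^{\otimes n}$ for stable $(g,n)$, and $F_{0,3}(s) \in W_s^{\otimes 3}$.

\begin{corollary} \label{cor:product}
For $s \in \TT$, we have $L + D_s L = L \oplus W_s$. For distinct $s, t \in \TT$, the space $N = L + D_s L + D_t L$ contains $L$ with finite codimension and satisfies
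\begin{equation} \label{eq:product}
(D_s L) \cdot (D_t L) \subseteq N.
\end{equation}
\end{corollary}

\begin{proof}
Equations~\eqref{eq:poly02} and~\eqref{eq:quadratic} show that $D_s \phi + \sum_i \langle A^i, \phi \rangle A^i$ is orthogonal to $L$ and so lies in $L$. The functionals $\langle A^i, \cdot\, \rangle$ are linearly independent, which gives the first statement. For fixed $\phi, \psi \in L$, equation~\eqref{eq:cubic} gives $A \in W_s + W_t$ with $\Res (D_s \phi \, D_t \psi) \, \dd \chi = \langle A, \chi \rangle$ for all $\chi \in L$. Hence, $D_s \phi \, D_t \psi + A \in L$.
\end{proof}

\section{Construction of the spectral curve} \label{sec:curve}

\subsection{The function field}

\begin{proposition} \label{prop:pencil}
If $\TT$ has at least two elements, then the series $\dd z / z$, $\dd y$ and $B$ are the expansions at $o$ of the data of a pencil of spectral curves.
\end{proposition}

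\begin{proof}
Fix distinct $s, t \in \TT$ and let $N$ be as in Corollary~\ref{cor:product}.

\emph{The curve.} Call a subspace of $N$ \emph{large} if it has finite codimension. Since $N \cap \CC[[z]]$ is finite-dimensional, a subspace is large exactly when it contains elements with poles of every sufficiently high order. For instance, $L$, $D_s L$ and $D_t L$ are large. Define
\[
\KK = \{ f \in \CC(\!(z)\!) : fM \subseteq N \text{ for some large } M \}.
\]
This set is closed under sums and products. If $f \neq 0$ and $fM \subseteq N$ with $M$ large, then $fM$ is also large, so $f^{-1} \in \KK$. Thus, $\KK$ is a field. By~\eqref{eq:product}, it contains $D_s L$.

Let $f \in \KK$ have a pole and let $M$ be large. We claim that
\begin{equation} \label{eq:finite}
M \subseteq \CC[f] \, M_0 \quad \text{for some finite-dimensional } M_0 \subseteq M.
\end{equation}
Indeed, $M' = M \cap f^{-1} M$ is large. So any $m \in M$ with a pole of sufficiently high order can be written as $f m' + m''$, where $m' \in M'$ and $m'' \in M$ have poles of lower order. The claim follows by induction.

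In particular, $\CC(f) M$ has finite dimension over $\CC(f)$. Choose a large $M$ for which this dimension is least. For $h \in \KK$, the subspace $M \cap h^{-1} M$ is large, so it spans $\CC(f) M$ by minimality. Hence, $h$ preserves $\CC(f) M$. Multiplication by a non-zero element of $M$ therefore embeds $\KK$ in $\CC(f) M$, and $\KK$ is a finite extension of $\CC(f)$.

So $\KK$ is the field of meromorphic functions on a compact connected Riemann surface $\Sigma$, and the order in $z$ defines a point $o \in \Sigma$. Since $D_s \phi_1 \in \KK$ has a simple pole, the completion of $\KK$ at $o$ is $\CC(\!(z)\!)$.

\emph{The differentials.} Take a non-constant $\phi$ in the large subspace $L \cap D_s L$. Both $\phi$ and $D_s \phi$ lie in $\KK$, so $\dd u_s = \dd \phi / D_s \phi$ is a meromorphic differential on $\Sigma$. The same holds for $\dd u_t$, and hence for $\dd y$ and $\dd u = \dd z / z$. In particular, $z$ is a holomorphic coordinate at $o$.

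Now apply~\eqref{eq:finite} with $M = D_s L \subset \KK$ and with a function $f$ whose only pole is $o$. We find that $\dd L = (D_s L) \, \dd u_s$ consists of meromorphic differentials whose poles away from $o$ are bounded by a single divisor. Let $B_0$ be any Bergman kernel on $\Sigma$. The Taylor coefficients of $B - B_0$ in the second argument are holomorphic at $o$ and have bounded poles elsewhere, so they span a finite-dimensional space. By symmetry, $B - B_0$ lies in its tensor square. Thus,
\begin{equation} \label{eq:finiterank}
B - B_0 \text{ is a finite sum of products of meromorphic differentials that are holomorphic at } o.
\end{equation}

\emph{Zeroes and poles.} Suppose that $\dd u_s$ and $\dd u_t$ are holomorphic at $p$ and vanish there to orders $m \geq 0$ and $m' \geq 0$. Let $k$ be the order of the pole of $B$ along $\{p\} \times \Sigma$. We have $k \geq 0$, because the pole on the diagonal prevents $B$ from vanishing along this divisor. Then $k$ is the greatest order of a pole at $p$ in $\dd L$, and we choose $\phi \in L$ attaining it.

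Assume that $k+m$ and $k+m'$ are both positive. Then $\dd (D_s \phi \, D_t \phi)$ has a pole of order $2k + m + m' + 1$ at $p$. Elements of $\dd N$ have poles of order at most $k + \max(m, m') + 1$, which is smaller. This contradicts~\eqref{eq:product}. Hence, $k = 0$ and $\min(m, m') = 0$. In other words, $\Delta \subseteq \Pi$ and the differentials $\dd u$ and $\dd y$ have no common zero.
\end{proof}

\subsection{Normalised differentials} \label{subsec:normalised}

Consider any pencil, with its space $L$. By Lemma~\ref{lem:L} and the residue theorem, $L$ contains each meromorphic function that is holomorphic away from $o$ and vanishes to sufficiently high order on $\Delta$. These functions generate the function field and satisfy $2\phi = \dd(\phi^2) / \dd \phi$. So the function field is generated by the ratios of elements of $\dd L$, and a pencil is determined by its expansions at $o$.

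Call a meromorphic differential \emph{normalised} if it is a linear combination of Taylor coefficients in $w$ of $B(\,\cdot\,, w)$, taken at points outside $\Delta$. Such a differential is recovered from its principal parts by
\begin{equation} \label{eq:projection}
\omega(z_1) = \sum_{a \notin \Delta} \Res_{w=a} \Big( \int_a^w B(z_1, \cdot\,) \Big) \, \omega(w),
\end{equation}
where $a$ runs over its poles. In particular, it vanishes if it has no poles outside $\Delta$.

\begin{lemma} \label{lem:exact}
For a meromorphic function $f$, the differential $\dd f$ is normalised if and only if $\rho(f) = 0$.
\end{lemma}

\begin{proof}
The residues in $w$ of $f(w) B(z_1, w)$ sum to zero, and the one at $w = z_1$ is $\dd f(z_1)$. Hence, $\dd f + \rho(f)$ is normalised. The differential $\rho(f)$ has no poles outside $\Delta$, so it is normalised only if it vanishes.
\end{proof}

The next proposition is where we use the independence of the sequences $A^i$ over $\CC[\mu]$.

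\begin{proposition} \label{prop:projection}
In the setting of Proposition~\ref{prop:pencil}, let $s \in \TT$ and suppose that no zero of $\dd u_s$ lies in $\Delta$. Then the rank $d$ equals the number $e$ of zeroes of $\dd u_s$, counted with multiplicity. Furthermore, the first equation of~\eqref{eq:balanced} holds at $s$, and every element of $\dd V_s$ is normalised, with poles only in $\Delta$ and at the zeroes of $\dd u_s$.
\end{proposition}

\begin{proof}
By~\eqref{eq:poly02}, the bilinear form~\eqref{eq:quadratic} on $L$ has rank $d$. By the residue theorem, it equals $-\eta - \eta'$, where
\[
\eta(\phi, \psi) = \sum_{\dd u_s(a) = 0} \Res_a \frac{\dd \phi \, \dd \psi}{\dd u_s} \qquad \text{and} \qquad \eta'(\phi, \psi) = \sum_{p \in \Delta} \Res_p \frac{\dd \phi \, \dd \psi}{\dd u_s}.
\]
The form $\eta$ is pulled back from a non-degenerate form on the $e$-dimensional space of jets of differentials modulo $\dd u_s$.

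We first show that $d \leq e$. Let $H^0(\mu_1, \mu_2)$ be obtained from a Bergman kernel $B_0$ in the way that $H_{0,2}$ is obtained from $B$. The preceding paragraph, applied to $B_0$, shows that the infinite matrix $(\mu_1 + \mu_2) H^0$ has rank at most $e$. By~\eqref{eq:finiterank}, the matrix $\Gamma = H_{0,2} - H^0$ has finite rank. Writing $X$ for the $\CC[\mu]$-module of all sequences, we obtain the identity
\[
\sum_{i=1}^d A^i \otimes A^i = (\mu_1 + \mu_2) H^0 + (\mu_1 + \mu_2) \Gamma \qquad \text{in } X \otimes_\CC X.
\]
By independence, there are $\CC[\mu]$-linear maps $\pi_j \colon X \to \CC(\mu)$ with $\pi_j(A^i) = \delta_{ij}$. Send $\alpha \otimes \beta$ to the $d \times d$ matrix with entries $\pi_j(\alpha)(\mu) \cdot \pi_k(\beta)(-\mu)$. The left side of the identity becomes the identity matrix. The first term on the right becomes a matrix of rank at most $e$, and the second becomes zero. Hence, $d \leq e$.

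Functions that are holomorphic away from $o$ and vanish to sufficiently high order on $\Delta$ lie in $L$ and in the kernel of $\eta'$. Their jets at the zeroes of $\dd u_s$ can be prescribed freely. So we can write $L = L' \oplus \ker \eta$, where $L' \subseteq \ker \eta'$ has dimension $e$. This decomposition is orthogonal for both forms, which gives $d = e + \operatorname{rank} \eta'$. Therefore, $d = e$ and $\eta' = 0$. The latter equation is the Taylor expansion at $(o,o)$ of the first equation of~\eqref{eq:balanced}.

It also follows that each functional $\langle A^i, \cdot\, \rangle$ vanishes on $\ker \eta$, so that it depends only on the jets of $\dd \phi$ at the zeroes of $\dd u_s$. Since $\dd A^i = \sum_k \langle A^i, \phi_k \rangle \, x_s^{k-1} \, \dd x_s$, the differential $\dd A^i$ is a combination of Taylor coefficients of $B$ at these zeroes. Finally, if $\dd A$ is normalised, then $\rho(D_s A) = 0$ by the first equation of~\eqref{eq:balanced}, so $\dd (D_s A)$ is normalised by Lemma~\ref{lem:exact}. The operator $D_s$ creates poles only at the zeroes of $\dd u_s$, and the result follows.
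\end{proof}

\section{Proofs of the theorems} \label{sec:proof}

\subsection{Loop equations and topological recursion}

In this subsection, $E_g$, $E_g^\circ$ and $R_{g,n}$ are formed from the differentials $\Omega_{g',n'}(s)$, and the points $\zz_J$ are in general position. We say that the \emph{loop equations} hold at a zero $a$ of $\dd u_s$ of order $r-1$ if
\begin{equation} \label{eq:loop}
\frac{1}{\dd u_s(w)^k} \sum_{|I| = k} E_g(\ww_I; \zz_J) \quad \text{is holomorphic at } w = a \text{ for all } g, \text{ all } J \text{ and } 1 \leq k \leq r.
\end{equation}
The case $k=1$ is the linear loop equation. We prove the following statement after deducing the main theorem from it.

\begin{proposition} \label{prop:loop}
Suppose that $\dd z / z$, $\dd y$ and $B$ come from a pencil. Let $t$ be a time and let $Y$ be the union of $\Pi$ and the zeroes of $\dd u_t$. Suppose that each stable $\Omega_{g,n}(t)$ is meromorphic on $\Sigma^n$, with poles only where some $z_i \in Y$. Then the following hold for stable $(g,n)$.
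\begin{itemize}
\item[(i)] $\Omega_{g,n}(s)$ is meromorphic in $(z_1, \ldots, z_n, s) \in \Sigma^n \times \CC$, with poles only where some $z_i \in Y$ or $\dd u_s(z_i) = 0$.
\item[(ii)] For regular $s \neq t$, the loop equations hold at each zero $a$ of $\dd u_s$.
\item[(iii)] For such $s$ and $a$, the difference $\Omega_{g,n}(w, \zz_J) - R_{g,n}(w; \zz_J)$ is holomorphic at $w = a$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:pencil} supplies the pencil, and Proposition~\ref{prop:flow} gives the cases $(0,1)$ and $(0,2)$. Let $s \in \TT$ be regular and choose $t \in \TT$ with $t \neq s$. By Corollary~\ref{cor:product}, we have $W_t \subseteq L + D_t L$. So the elements of $\dd W_t$, and hence those of $\dd V_t$, are meromorphic with poles only in $Y$. Thus, Proposition~\ref{prop:loop} applies.

Proposition~\ref{prop:projection} gives the statement about the rank. It also shows that each stable $\Omega_{g,n}(s)$ satisfies~\eqref{eq:projection} in its first argument, with $a$ running over the zeroes of $\dd u_s$. By Proposition~\ref{prop:loop}(iii), we may replace $\Omega_{g,n}$ by $R_{g,n}$ inside each residue. The result is the recursion~\eqref{eq:TR}, so $\Omega_{g,n}(s) = \omega_{g,n}$ by induction on $2g-2+n$.
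\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loop}]
(i) We follow the method of~\cite{BDKS1, BDKS3}. Equation~\eqref{eq:cutjoin} says that
\[
Z(s) = \exp \bigg[ \sum_{g,n} \frac{\h^{2g-2+n}}{n!} \sum_{\mu_1, \ldots, \mu_n} H_{g,n}(\mmu_S) \, p_{\mu_1} \cdots p_{\mu_n} \bigg]
\]
satisfies $Z(s) = e^{\sigma \h \mathcal{C}} Z(t)$, where $\sigma = s-t$ and $\mathcal{C} = \frac12 \sum_{\alpha, \beta} \big[ (\alpha + \beta) p_\alpha p_\beta \partial_{p_{\alpha+\beta}} + \alpha\beta \, p_{\alpha+\beta} \partial_{p_\alpha} \partial_{p_\beta} \big]$. With $\varsigma(v) = e^{v/2} - e^{-v/2}$, define
\[
\EE(v, x) = \sum_{m \in \mathbb{Z}} \EE_m(v) \, x^m = \frac{1}{\varsigma(\h v)} \exp \bigg[ \sum_{k \geq 1} \varsigma(k \h v) \, x^{-k} \frac{p_k}{k} \bigg] \exp \bigg[ \sum_{k \geq 1} \varsigma(k \h v) \, x^k \partial_{p_k} \bigg].
\]
These are the operators of Okounkov and Pandharipande~\cite[Section~2]{OP}, in the bosonic form used in~\cite{BDKS1}. They satisfy $[\EE_m(v), \h \mathcal{C}] = m \, \partial_v \EE_m(v)$, and hence
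\begin{equation} \label{eq:conjugation}
e^{-\sigma \h \mathcal{C}} \, \EE_m(v) \, e^{\sigma \h \mathcal{C}} = \EE_m(v + \sigma m).
\end{equation}

Let $\gamma_i$ be the formal path from $x_i e^{-\h v_i / 2}$ to $x_i e^{\h v_i / 2}$ and put $\gamma = \gamma_1 + \cdots + \gamma_n$. Moving all derivatives to the right gives
\[
\EE(v_1, x_1) \cdots \EE(v_n, x_n) \, Z(s) \Big|_{p=0} = \prod_{i=1}^n \frac{1}{\varsigma(\h v_i)} \cdot \exp \bigg[ \sum_{g,m} \frac{\h^{2g-2+m}}{m!} \int_\gamma \cdots \int_\gamma \Omega_{g,m}(s) \bigg].
\]
Here, we expand in $|x_1| \ll \cdots \ll |x_n|$, and we omit the singular term of~\eqref{eq:Omega} when both arguments of $\Omega_{0,2}$ run over the same $\gamma_i$. Let $\WW_n(s)$ be the connected part of this expression, that is, its cumulant with respect to the $n$ operators.

The only terms of order $\h^0$ in the exponent are $v_i y(z_i)$. For $n \geq 2$, the cumulant of the exponentials vanishes when some $v_i = 0$. Therefore,
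\[
\WW_n(t) = \Big( \frac{\delta_{n,1}}{\h v_1} + G_n \Big) \prod_{i=1}^n e^{v_i y(z_i)},
\]
where each coefficient of $G_n$ in $\h$ is a polynomial in $v_1, \ldots, v_n$. Its coefficients are in turn meromorphic functions on $\Sigma^n$, with poles only on the diagonals and where some $z_i \in Y$.

By~\eqref{eq:conjugation}, the coefficient of $\prod x_s(z_i)^{m_i}$ in $\WW_n(s)$ is the coefficient of $\prod x_t(z_i)^{m_i}$ in $\WW_n(t)$, with each $v_i$ replaced by $v_i + \sigma m_i$. Since $x_s = x_t e^{-\sigma y}$, any Laurent series $f$ satisfies
\[
[x_t^m] \, e^{\sigma m y} f = \Res x_s^{-m} f \, \dd u_t = [x_s^m] \, f \frac{\dd u_t}{\dd u_s}.
\]
Multiplication of this coefficient by $m$ corresponds to $D_s$. Taylor's formula in the $v_i$ now gives
\begin{equation} \label{eq:evolution}
\WW_n(s) = \delta_{n,1} \frac{e^{v_1 y(z_1)}}{\h v_1} + \prod_{i=1}^n \bigg( \sum_{j \geq 0} \frac{(\sigma D_{s,i})^j}{j!} \circ e^{v_i y(z_i)} \frac{\dd u_t(z_i)}{\dd u_s(z_i)} \circ \partial_{v_i}^j \bigg) G_n,
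\end{equation}
where $D_{s,i}$ is $D_s$ acting on $z_i$. The sums are finite at each order in $\h$.

The coefficient of $\h^{2g-2+n} v_1^0 \cdots v_n^0$ in $\WW_n(s)$ is $\Omega_{g,n}(s) / \prod \dd u_s(z_i)$. This proves (i), except for possible poles on the diagonals. These cannot occur, because each diagonal is irreducible and passes through $(o, \ldots, o)$, where $\Omega_{g,n}(s)$ is a power series.

(ii) The point $a$ lies outside $Y$, since $s$ is regular and $\dd u_s$ and $\dd u_t$ have no common zero. Suppose first that $a$ is a simple zero. Consider the functions $f$ near $a$ for which $f(w_1) + f(w_2)$ is holomorphic. They include every holomorphic differential divided by $\dd u_s$, and they are preserved by $D_s$. By~\eqref{eq:evolution}, each coefficient of $\WW_n(s)$ is such a function of $z_1 = w$.

Set $v_2 = \cdots = v_n = 0$. The coefficient of $v_1^0$ gives~\eqref{eq:loop} for $k=1$. The coefficient of $v_1^1$ shows that
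\[
\frac{E_g(w_1, w_1; \zz_J) + E_g(w_2, w_2; \zz_J)}{\dd u_s^2}
\]
is holomorphic, with $B$ on the diagonal replaced by $\Breg_s$. Adding $2 E_g(w_1, w_2; \zz_J) / \dd u_s^2$ produces the sum over both sheets in each of the two arguments. That sum is holomorphic by the linear loop equation, together with the fact that $\sum_{i,j} B(w_i, w_j') - 2 \, \dd x_s \, \dd x_s' / (x_s - x_s')^2$ is a holomorphic multiple of $\dd x_s \, \dd x_s'$. This gives~\eqref{eq:loop} for $k=2$.

Now let $a$ have order $r-1$. For $s'$ near $s$, the function $u_{s'}$ maps a neighbourhood of $a$ onto a fixed disc with degree $r$. Its critical points are the solutions of $\dd u / \dd y = s'$, so they are simple for $s' \neq s$. Form the expression~\eqref{eq:loop} at such a time $s'$, using all $r$ sheets. It is a meromorphic function on the disc, and we claim that it is holomorphic.

Near a critical value, the sheets fall into groups of one or two, according to the points that they approach. Let $u_{s'}$ vary independently on each group, and fix the number of elements of $I$ in each group. For a pair of sheets, the other sheets then play the role of further variables $\zz_J$. So the simple case shows that there is no pole in the variable attached to that pair. Different groups lie near different points of $\Sigma$, so there are no other poles. Setting the variables equal proves the claim. On a fixed circle in the disc, the expression is continuous in $s'$. Its Laurent coefficients of negative degree therefore also vanish at $s' = s$.

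(iii) This is the standard passage from loop equations to the recursion; compare~\cite{BE, BEO}. Multiply~\eqref{eq:loop} by $(-y(w))^{r-k} \, \dd u_s^r$ and sum over $0 \leq k \leq r$, where the expression for $k=0$ is a constant. Separating the factors $\Omega_{0,1}$, we find that
\[
\sum_{I \subseteq \{1, \ldots, r\}} E_g^\circ(\ww_I; \zz_J) \prod_{i \notin I} \big( (y(w_i) - y(w)) \, \dd u_s \big)
\]
is a holomorphic multiple of $\dd u_s^r$. The terms with $1 \notin I$ vanish. Dividing by $\prod_{i=2}^r \big( (y(w_i) - y(w)) \, \dd u_s \big)$ leaves $\Omega_{g,n} - R_{g,n}$. Since $\dd y(a) \neq 0$, the product $\prod_{i=2}^r (y(w_i) - y(w))$ vanishes to order exactly $r-1$, as does $\dd u_s$. So the quotient is holomorphic.
\end{proof}

\subsection{The classification}

Given a pencil, call $s$ \emph{generic} if the zeroes of $\dd u_s$ are simple and, at each point of $\Pi$, its pole has the greatest order that occurs in the pencil. All but finitely many times are generic. Generic times are regular, and the correlation differentials $\omega_{g,n}(s)$ of~\eqref{eq:TR} depend holomorphically on them. They are also symmetric~\cite{EO, BEO}. On the generic times, the expressions in~\eqref{eq:balanced} are rational in $s$.

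The chain rule for the Schwarzian derivative gives, in any local coordinate,
\begin{equation} \label{eq:schwarzian}
\frac{\Breg_s}{\dd u_s^2} = \frac{b}{(u_s')^2} - \frac{u_s'''}{6 (u_s')^3} + \frac{(u_s'')^2}{4 (u_s')^4} + \frac{1}{12},
\end{equation}
where $b$ is independent of $s$ and holomorphic outside $\Delta$. In particular, this function is holomorphic at each pole of $\dd u_s$ outside $\Delta$.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
(a) Fix a generic time $t$. Take the cut-and-join system whose values at $t$ are the expansion coefficients of the $\omega_{g,n}(t)$. Proposition~\ref{prop:loop} applies to it. We show by induction on $2g-2+n$ that $\delta(s) = \Omega_{g,n}(s) - \omega_{g,n}(s)$ vanishes for all generic $s$. Proposition~\ref{prop:flow} gives the unstable cases. In the stable case, regard $\delta$ as a differential in $z_1$.

For generic $s \neq t$, the linear loop equation shows that $\Omega_{g,n}(s)$ has no residues at the zeroes of $\dd u_s$. By Proposition~\ref{prop:loop}(iii) and the inductive hypothesis, it has the same principal parts there as $\omega_{g,n}(s)$. So $\delta$ is holomorphic in $(z_1, s)$ near these zeroes, and so is $\partial_s \delta$.

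By~\eqref{eq:TR}, the differential $\partial_s \omega_{g,n}$ is normalised, with poles only in $\Delta$ and at the zeroes of $\dd u_s$. We check that the same is true of $\partial_s \Omega_{g,n}$, using~\eqref{eq:flow}.
\begin{itemize}
\item The terms with $i \neq 1$ are normalised, since $z_1$ appears only as an argument of $B$ or of a stable differential covered by the inductive hypothesis.
\item The term with $i=1$ has the form $\dd f$, where $f \, \dd u_s^2$ is either $\frac12 \Breg_s$ or a sum of products of two normalised differentials. It is normalised by Lemma~\ref{lem:exact} and the last two equations of~\eqref{eq:balanced}.
\item There are no poles on the diagonals or at $o$, by Proposition~\ref{prop:loop}(i). There are none in $\Pi \setminus \Delta$, because $\dd u_s$ has poles there; for $(g,n) = (1,1)$, this uses~\eqref{eq:schwarzian}.
\end{itemize}
Thus, $\partial_s \delta$ is normalised and has no poles outside $\Delta$, so it vanishes. Since $\delta(t) = 0$ and the set of generic times is connected, the induction is complete.

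It remains to exhibit the polynomial structure at a generic time $s \neq t$. By the first equation of~\eqref{eq:balanced} and the residue theorem, the form~\eqref{eq:quadratic} equals $-\sum_a \phi'(a) \psi'(a) / u_s''(a)$. So~\eqref{eq:poly02} holds with one series $A^a$ for each zero $a$, where $\dd A^a$ is a non-zero multiple of $B(\,\cdot\,, a)$. Each $\dd (D_s^k A^a)$ is normalised, by Lemma~\ref{lem:exact}, and satisfies the linear loop equations. Moreover, $D_s^k A^a$ has a pole of order $2k+1$ at $a$ and of smaller order at the other zeroes.

These functions are therefore linearly independent. A function whose differential satisfies the linear loop equation at a simple zero can only have a pole of odd order there, so their principal parts span all those allowed by the linear loop equations. Hence, $F_{g,n}(s)$ lies in the $n$th tensor power of their span, which is~\eqref{eq:poly}. Finally, equation~\eqref{eq:TR} shows that $\omega_{0,3}$ has at most double poles at the zeroes of $\dd u_s$, so the $C_{0,3}$ are constant.

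(b) Take the pencil of Theorem~\ref{thm:main}. The first equation of~\eqref{eq:balanced} holds at infinitely many generic times by Proposition~\ref{prop:projection}, and hence at all of them. For generic $s, t \in \TT$, the differences $\Omega_{g,n}(s) - \Omega_{g,n}(t)$ are normalised in the stable cases. Integrating~\eqref{eq:flow} gives
\[
\Omega_{0,3}(s) - \Omega_{0,3}(t) = (s-t) \sum_{\text{cyclic}} \dd_1 \bigg( \frac{B(z_1, z_2) \, B(z_1, z_3)}{\dd u_s(z_1) \, \dd u_t(z_1)} \bigg).
\]
The two summands not displayed are normalised in $z_1$, so the displayed one is too, when $s \neq t$. By Lemma~\ref{lem:exact}, $\rho$ annihilates the function in parentheses. This condition is rational in $s$ and $t$, so it holds for all generic $s$ and $t$. Setting $t=s$ gives the second equation of~\eqref{eq:balanced}.

As a function of $s$, the expression~\eqref{eq:schwarzian} has at most one pole and equals a constant plus $O(s^{-2})$ at infinity. So its integral $f_s$ from a fixed generic $t \in \TT$ is rational in $s$ and meromorphic on $\Sigma$. By~\eqref{eq:flow}, we have $\dd f_s = 2\Omega_{1,1}(s) - 2\Omega_{1,1}(t)$. Hence, $\rho(f_s) = 0$ at infinitely many generic times, and so at all of them. Differentiating gives the third equation of~\eqref{eq:balanced}.

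The pencil is therefore balanced. The given system agrees with the one from (a) at time $t$, by Theorem~\ref{thm:main}, and so at all times.

(c) Here, $\Delta$ is empty and the pencil is balanced. Let $\widetilde{\Omega}_{g,n}$ denote the differentials of the system from (a), and suppose inductively that they agree with those of the given system for smaller values of $2g-2+n$. By~\eqref{eq:flow}, the difference $\delta = \Omega_{g,n}(s) - \widetilde{\Omega}_{g,n}(s)$ is independent of $s$.

Regard $\dd u_s$ as a section of the canonical bundle twisted by the smallest effective divisor that bounds the poles of both $\dd u$ and $\dd y$. Its zero set $\Lambda_s$ varies continuously with $s$, and distinct times have disjoint zero sets.

Take $s \in \TT$. By Proposition~\ref{prop:projection}, $\Omega_{g,n}(s)$ is normalised with poles only in $\Lambda_s$. On the other hand, $\widetilde{\Omega}_{g,n}(s)$ is the mean value of $\omega_{g,n}(s')$ over an arbitrarily small circle of generic times $s'$ about $s$. So $\delta$ is holomorphic outside $\Lambda_s$ in each variable, and its periods in $z_1$ are those of a normalised differential. Repeating this with a second element of $\TT$ shows that $\delta$ is holomorphic everywhere.

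Having the same periods as a normalised differential, $\delta$ differs from one by $\dd f$ for a meromorphic function $f$. Since $\Delta$ is empty, Lemma~\ref{lem:exact} shows that $\delta$ is itself normalised. Hence, $\delta = 0$.
\end{proof}

\begin{remark}
The extra poles of $B$ cannot be excluded from the theorems. Suppose that $\dd u$ and $\dd y$ each have simple poles with opposite residues at two points $p, p' \neq o$. Let $\theta$ be a differential whose only poles are simple, with residues $1$ and $-1$ at $p$ and $p'$. Put $B = B_0 + c \, \theta \otimes \theta$, with $B_0$ a Bergman kernel and $c \neq 0$. Then $\rho(f) = c \, (f(p) - f(p')) \, \theta$ for any $f$ that is finite at both points. Each of the three functions in~\eqref{eq:balanced} takes the same value at $p$ and $p'$, the third by~\eqref{eq:schwarzian}. So this pencil, which can be thought of as a nodal curve, is balanced.
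\end{remark}

\end{document}
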